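\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sol}{\mathscr{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{Assumption}{A}

\begin{document}

\title[Degenerate nonlocal diffusion equations]{$C^{1,\alpha}$--regularity for degenerate nonlocal diffusion equations of every order above one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every viscosity solution of $|Du|^\gamma\,\I u=f$, with $f$ bounded, has a H\"older continuous gradient whenever the nonlocal Isaacs operator $\I$ has order $2s\in(1,2)$. Earlier results required the order to be close to $2$, or applied to one particular solution. The kernels may be rough, may vanish outside a cone and may depend on the direction of $Du$, so the nonlocal $p$-Laplacian of Bjorland, Caffarelli and Figalli is included. For the fractional Laplacian we obtain the optimal exponent $(2s-1)/(1+\gamma)$. For an arbitrary degeneracy law we show that solutions are $C^1$, with an explicit modulus. The proof combines a renormalization that keeps the degeneracy laws from collapsing with two Liouville theorems for the free boundary problem that arises in the limit.
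\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the differentiability of viscosity solutions to
\begin{equation}\label{eq}
\sigma(|Du|)\,\I_{Du/|Du|}\,u=f(x)\quad\text{in }B_1\subset\R^d .
\end{equation}
Here $f$ is bounded, and the \emph{degeneracy law} $\sigma$ is positive on $(0,\infty)$ but may tend to zero at the origin. The diffusion has order $2s\in(1,2)$ and is given, for a unit vector $\nu$, by
\begin{equation}\label{op}
\I_\nu u(x):=\inf_a\sup_b\int_{\R^d}\delta u(x,z)\,K_{ab}(\nu,z)\,dz,
\end{equation}
where $\delta u(x,z):=u(x+z)+u(x-z)-2u(x)$. The hypotheses are listed in Section \ref{sec:prelim}.

Two models guide the discussion. The first is
\begin{equation}\label{model}
|Du|^\gamma\Delta^su=f,\qquad \Delta^su(x):=\int_{\R^d}\frac{\delta u(x,z)}{|z|^{d+2s}}\,dz,
\end{equation}
together with its fully nonlinear versions. The second is the nonlocal $p$-Laplacian that Bjorland, Caffarelli and Figalli \cite{BCF} derived from tug-of-war games. There the jumps are confined to a cone whose axis is $Du$.

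For second order equations the effect of a gradient degeneracy is well understood. Imbert and Silvestre \cite{IS} proved that solutions of $|Du|^\gamma F(D^2u)=f$ are $C^{1,\alpha}$, and Ara\'ujo, Ricarte and Teixeira \cite{ART} found the optimal exponent. Andrade, Pellegrino, Pimentel and Teixeira \cite{APPT} obtained $C^1$ estimates for all laws with a Dini continuous inverse; see \cite{HMZ,KL} for recent developments. The arguments of \cite{IS,ART,APPT} rest on a cancellation property: a solution of $\sigma(|Du|)F(D^2u)=0$ also solves $F(D^2u)=0$.

This property is false for nonlocal operators. A nontrivial function $u\ge0$ that vanishes in $B_1$ solves \eqref{model} there with $f=0$, although $\Delta^su>0$. Solutions of the fractional obstacle problem with a constant obstacle solve the same equation, and in general they are no better than $C^{1,s}$, see \cite{CSS}. The homogeneous equation is thus a free boundary problem. Its solutions may have plateaus at many heights, and they obey no sign condition.

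The existing theory avoids this problem in one of two ways. Dos Prazeres and Topp \cite{PT} proved Lipschitz estimates for $2s>1$, and $C^{1,\alpha}$ estimates when $2s$ is so close to $2$ that the equation is a perturbation of a local one. That approach was extended to other laws, including those of \cite{APPT}, in \cite{APS,FRZ}. For general $2s\in(1,2)$, Ara\'ujo, dos Prazeres and Topp \cite{APT} constructed one $C^{1,\alpha}$ solution of the Dirichlet problem, and showed that the problem can have several solutions. The basic question has remained open: is \emph{every} solution continuously differentiable, for \emph{every} order larger than one?

We show that it is. To state the result, put
\[
\|u\|_*:=\sup_{B_1}|u|+\int_{\R^d\setminus B_1}\frac{|u(z)|}{|z|^{d+2s}}\,dz
\]
and, for $0<r\le1$ and $\beta>0$,
\[
\omega(r):=\inf\{t>0: t\sigma(t)\ge r^{2s-1}\},\qquad
\omega_\beta(r):=\sup_{r\le\rho\le1}\Big(\frac r\rho\Big)^\beta\omega(\rho).
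\]
Both functions tend to zero with $r$, whatever the law.

\begin{theorem}[Differentiability for every order]\label{thm1}
Let $s\in(1/2,1)$ and suppose A\ref{A1}--A\ref{A3} hold. There are $\beta_*\in(0,2s-1)$ and $C>0$, depending only on $d,s,\lambda,\Lambda$, such that every viscosity solution $u$ of \eqref{eq} belongs to $C^1(B_1)$ and
\begin{equation}\label{est1}
|Du(x)-Du(y)|\le C\big(1+\|u\|_*+\|f\|_\infty\big)\,\omega_{\beta_*}(|x-y|)
\end{equation}
for $x,y\in B_{1/4}$. If $\sigma(t)=t^\gamma$ with $\gamma\ge0$, then
\begin{equation}\label{est2}
\|u\|_{C^{1,\alpha}(B_{1/4})}\le C\Big(\|u\|_*+\|f\|_\infty^{\frac1{1+\gamma}}\Big)
\end{equation}
with $\alpha=\min\big\{\beta_*,\frac{2s-1}{1+\gamma}\big\}$.
\end{theorem}

No Dini condition is imposed on $\sigma$, and no continuity in $z$ on the kernels. The choice $\sigma\equiv1$ gives $C^{1,\alpha}$ estimates for the nonlocal $p$-Laplacian. The paper \cite{BCF} develops a regularity theory for gradient dependent kernels, with gradient estimates under additional assumptions. To our knowledge those estimates do not cover this operator, whose kernel is discontinuous at $Du=0$. The variational fractional $p$-Laplacian, for which we refer to \cite{GJS}, is a different operator.

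For the model equation we identify the exact regularity.

\begin{theorem}[Optimal exponent]\label{thm2}
Let $s\in(1/2,1)$ and $\gamma>0$. Every viscosity solution of \eqref{model} in $B_1$, with $f$ bounded, satisfies \eqref{est2} with
\[
\alpha=\frac{2s-1}{1+\gamma}
\]
and $C=C(d,s,\gamma)$. No larger exponent is possible, even for constant $f$.
\end{theorem}

Let us outline the proofs. From \cite{APPT} we take the shoring-up renormalization. Each rescaling of $u$ produces a new degeneracy law, and the amplitude at each step is chosen so that these laws cannot collapse. As a result, every blow-up limit degenerates at a single value of the gradient at most. In \cite{APPT} the cancellation property then removes that value. Here it cannot be removed, and we classify the limits instead, in the spirit of Serra's method \cite{Se}.

This takes two new ingredients. The first is a Lipschitz estimate that is insensitive to the subtraction of linear functions and has a sharp leading constant (Section \ref{sec:lip}). It implies that Lipschitz blow-up limits are affine (Section \ref{sec:tan}). It also lets us iterate on the oscillation of the gradient, so that no series has to be summed (Section \ref{sec:shore}). The second ingredient, needed only for Theorem \ref{thm2}, is a two-phase Liouville theorem for $\Delta^s$ (Section \ref{sec:two}). It forces blow-up limits of any growth order below $2s$ to be one-dimensional, and then affine (Section \ref{sec:opt}).

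\section{Assumptions and preliminaries}\label{sec:prelim}

Fix $s\in(1/2,1)$, $0<\lambda\le1/4$ and $\Lambda\ge1$. Constants that depend only on $d,s,\lambda,\Lambda$ are called universal. A measurable kernel $K$ is \emph{admissible} if
\begin{itemize}
\item[(K1)] $0\le K(z)\le\Lambda|z|^{-d-2s}$;
\item[(K2)] for every $r>0$, the annulus $B_{2r}\setminus B_r$ contains a ball of radius $2\lambda r$ on which $K\ge\lambda r^{-d-2s}$.
\end{itemize}
For $\tau\ge0$, let $\mathcal P(\tau)$ be the set of pairs $(K,K')$ of admissible kernels such that
\[
\int_{|z|>r}|K-K'|\,dz\le\Lambda\tau r^{-2s}\quad\text{for all }r>0 .
\]
Since $1<2s<2$, a sum over dyadic annuli shows that such pairs satisfy
\begin{equation}\label{dyadic}
\int_{\R^d}\min\Big\{\frac{|z|^2}{r},|z|\Big\}\,|K-K'|\,dz\le C\tau r^{1-2s}\quad\text{for all }r>0 .
\end{equation}

\begin{Assumption}\label{A1}\rm
The operator has the form \eqref{op}, and $\big(K_{ab}(\nu,\cdot),K_{ab}(\nu',\cdot)\big)\in\mathcal P(|\nu-\nu'|)$ for all indices $a,b$ and all unit vectors $\nu,\nu'$.
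\end{Assumption}

\begin{Assumption}\label{A2}\rm
The law $\sigma\colon(0,\infty)\to(0,\infty)$ is nondecreasing and normalized by $\sigma(1)=1$.
\end{Assumption}

\begin{Assumption}\label{A3}\rm
The source $f$ is bounded in $B_1$. We write $\|f\|_\infty:=\sup_{B_1}|f|$.
\end{Assumption}

Assumption A\ref{A1} is invariant under the dilations $K\mapsto r^{d+2s}K(r\,\cdot)$. It holds for all translation invariant Isaacs operators whose kernels are comparable to $|z|^{-d-2s}$, as in \cite{CS2}. For $d\ge2$ it also holds for
\[
K(\nu,z)=\mathbf 1_{\{c_1|z|\le z\cdot\nu\le c_2|z|\}}\,|z|^{-d-2s},\qquad 0\le c_1<c_2\le1,
\]
because moving the axis from $\nu$ to $\nu'$ changes a spherical cap by a set of measure at most $C|\nu-\nu'|$. The nonlocal $p$-Laplacian has a kernel of this form.

We say that $\varphi\in C^2(\overline{B_\varrho(x)})$ touches $u$ from above at $x$ if $\varphi\ge u$ in that ball and $\varphi(x)=u(x)$. Touching from below is defined likewise. The ball is always compactly contained in the domain of the equation. We denote by $u^\varphi$ the function equal to $\varphi$ in $B_\varrho(x)$ and to $u$ elsewhere.

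\begin{definition}\label{def:visc}
Let $u\colon\R^d\to\R$ be measurable, continuous in $B_1$, and such that $\|u\|_*<\infty$. We call $u$ a viscosity solution of \eqref{eq} if
\[
\sigma(|q|)\,\I_{q/|q|}u^\varphi(x)\ge f(x)
\]
whenever $\varphi$ touches $u$ from above at $x$ with $q:=D\varphi(x)\ne0$, and the opposite inequality holds whenever $\varphi$ touches $u$ from below at $x$ with $q\neq0$.
\end{definition}

Nothing is required when $q=0$. Our results therefore hold under any convention at critical points. Rescaled solutions will belong to the following classes.

\begin{definition}
Let $\eps>0$ and $R\ge1$. A function $u$, continuous in $B_R$ and with $\|u\|_*<\infty$, belongs to $\Sol(\eps,R)$ if there is an operator satisfying A\ref{A1} with the following property. Whenever $\varphi$ touches $u$ at $x\in B_R$ and $q:=D\varphi(x)$ satisfies $|q|>\eps$, we have $\I_{q/|q|}u^\varphi(x)\ge-\eps$ if the contact is from above, and $\I_{q/|q|}u^\varphi(x)\le\eps$ if it is from below. When the operator is $\Delta^s$ we write $u\in\Sol_\Delta(\eps,R)$.
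\end{definition}

These classes grow with $\eps$ and are invariant under the addition of constants. If $u\in\Sol(\eps,R)$ and $c>0$, then $cu\in\Sol(c\eps,R)$. In Sections \ref{sec:lip} and \ref{sec:tan} the equation enters only through the next lemma.

\begin{lemma}\label{lem:two}
Let $u\in\Sol(\eps,R)$, $\xi\in\R^d$ and $v:=u-\xi\cdot x$. Suppose that $\varphi_1$ touches $v$ from above at $\bar x$ and $\varphi_2$ touches $v$ from below at $\bar y$, both in balls of radius $\varrho$. Suppose also that $q:=\xi+D\varphi_1(\bar x)$ and $q':=\xi+D\varphi_2(\bar y)$ have length larger than $\eps$. Then there is $(K,K')\in\mathcal P(2|q-q'|/|q|)$ such that
\[
\int_{|z|>\varrho}\big(\delta v(\bar x,z)K-\delta v(\bar y,z)K'\big)\,dz
\ge-3\eps-C\varrho^{2-2s}\max_{i=1,2}\|D^2\varphi_i\|_\infty .
\]
\end{lemma}

\begin{proof}
Subtract the two viscosity inequalities. A difference of two inf-sups is at most the supremum of the differences. Hence, for some pair of indices $(a,b)$, the difference of the two integrals is at least $-3\eps$. Linear functions have no second differences, and (K1) bounds the contribution of $|z|<\varrho$. Finally, $\big|q/|q|-q'/|q'|\big|\le2|q-q'|/|q|$.
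\end{proof}

\section{Lipschitz bounds for tilted solutions}\label{sec:lip}

The next estimate says that a bound on the slope of a solution at large scales passes to small scales with almost no loss. With $M=0$ and $T=|v|$ it is a Lipschitz estimate that does not depend on the tilt $\xi$.

\begin{proposition}\label{prop:lip}
Let $u\in\Sol(\eps,1)$, $M\ge0$ and $v:=u-\xi\cdot x$, where either $\xi=0$ or $|\xi|\ge4M$. Suppose that $T\ge0$, $\|T\|_*\le\eps$ and
\begin{equation}\label{coarse}
|v(x)-v(y)|\le M|x-y|+T(x)+T(y)\quad\text{for all }x,y\in\R^d .
\end{equation}
Then $\Lip(v,B_{1/2})\le M+C\eps$, with $C$ universal.
\end{proposition}

We use the method of Ishii and Lions \cite{IL}, which was adapted to nonlocal equations in \cite{BCCI}; see also \cite{IS,PT}. The kernels may vanish in the direction in which the test function is concave. For this reason Step 2 pairs jumps that differ by a fixed vector, a device related to the coupling of Luo and Wang \cite{LW}.

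\begin{proof}
After dividing by $\eps$ we may assume $\eps=1$.

\medskip\noindent{\bf Step 1 -} Fix $x_0\in B_{3/4}$. Take a smooth $\psi$ with $0\le\psi\le3$, $\psi=0$ in $B_{1/64}(x_0)$, $\psi=3$ outside $B_{1/32}(x_0)$, and $|D^2\psi|\le C$. Then $|D\psi|\le C\sqrt\psi$. Put $\Theta:=\psi+T\mathbf 1_{\R^d\setminus B_1}$. Given a continuous, increasing, concave function $g\ge0$ on $[0,\infty)$, define $\phi(t):=Mt+g(t)$, $\Phi(z):=\phi(|z|)$ and
\[
F(x,y):=v(x)-v(y)-\Phi(x-y)-\Theta(x)-\Theta(y).
\]
By \eqref{coarse}, $F(x,y)\le2-g(|x-y|)-\psi(x)-\psi(y)$.

Suppose that $\sup F>0$. Then the supremum over $\R^d\times\R^d$ is attained at points $\bar x,\bar y\in B_{1/32}(x_0)$. With $h:=\bar x-\bar y$ and $r:=|h|$, we have $r>0$ and $g(r)<2$. Set
\[
\Gamma:=2g(r)-g((1+\lambda)r)-g((1-\lambda)r)=-\delta\Phi(h,\lambda h)\ge0 .
\]
Assume for the moment that $g$ is smooth on $(0,\infty)$ and that
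\begin{equation}\label{slopes}
g'(r/2)\le2g'(r),\qquad \phi'(r)>4+4\|D\psi\|_\infty,\qquad \phi'(r)\notin\big(|\xi|/2,\,2|\xi|\big).
\end{equation}
We claim that
\begin{equation}\label{star}
\Gamma\le Cr^{2s}+Cr\big(\psi(\bar x)+\psi(\bar y)\big)^{1/2}.
\end{equation}

\medskip\noindent{\bf Step 2 -} We prove \eqref{star}. Freezing one variable in $F$ at a time gives test functions to which Lemma \ref{lem:two} applies, with
\[
q=\xi+\phi'(r)\frac hr+D\psi(\bar x),\qquad q'=\xi+\phi'(r)\frac hr-D\psi(\bar y).
\]
Indeed, \eqref{slopes} gives $|\xi+\phi'(r)h/r|\ge\phi'(r)/2$, and so $|q|,|q'|\ge\phi'(r)/4>1$. The number $\tau:=2|q-q'|/|q|$ satisfies
\begin{equation}\label{tau}
\tau\phi'(r)\le C\big(\psi(\bar x)+\psi(\bar y)\big)^{1/2}.
\end{equation}
Put $U(z):=\delta(v-\Theta)(\bar x,z)$ and $V(z):=\delta(v+\Theta)(\bar y,z)$. Since $\bar x,\bar y\in B_{7/8}$, the integral of $|\delta\Theta|\,|z|^{-d-2s}$ is universally bounded at both points. Hence, if $\varrho<r$ is small enough, there is $(K,K')\in\mathcal P(\tau)$ with
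\begin{equation}\label{UV}
\int_{|z|>\varrho}(UK-VK')\,dz\ge-C .
\end{equation}

From $F(\bar x+z,\bar y+z')+F(\bar x-z,\bar y-z')\le2F(\bar x,\bar y)$ we get
\begin{equation}\label{max}
U(z)-V(z')\le\delta\Phi(h,z-z')\quad\text{for all }z,z'\in\R^d .
\end{equation}
The choice $z'=z$ gives $U\le V$. The choices $z'=0$ and $z=0$ show that $U(z)$ and $-V(z)$ are both at most $\delta\Phi(h,z)$. By the concavity of $\phi$,
\[
\delta\Phi(h,z)\le\phi'(r)\big(|h+z|+|h-z|-2r\big)\le2\phi'(r)\min\Big\{\frac{|z|^2}r,|z|\Big\}.
\]
Now write
\[
UK-VK'=-(V-U)\min\{K,K'\}+U(K-K')_+-V(K'-K)_+ .
\]
Then \eqref{UV} and \eqref{dyadic} yield
\begin{equation}\label{upper}
\int_{|z|>\varrho}(V-U)\min\{K,K'\}\,dz\le C+C\tau\phi'(r)r^{1-2s}.
\end{equation}

To bound the left side from below, apply \eqref{max} to the pairs $(z,z+\lambda h)$ and $(z+\lambda h,z)$, and add. This gives
\[
(V-U)(z)+(V-U)(z+\lambda h)\ge2\Gamma .
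\]
Let $B_{2\lambda r}(z_0)$ be the ball provided by (K2) for $K$, and let $E$ be the part of it where $V-U\ge\Gamma$. For each $z\in B_{\lambda r}(z_0)$, either $z$ or $z+\lambda h$ lies in $E$. Thus $|E|\ge\frac12|B_{\lambda r}|$, and the left side of \eqref{upper} is at least
\[
\Gamma\int_E\big(K-|K-K'|\big)\,dz\ge\Gamma\,(c-\Lambda\tau)\,r^{-2s},
\]
with $c>0$ universal. Since $\Gamma\le\lambda r g'(r/2)\le r\phi'(r)$, we obtain $c\Gamma\le Cr^{2s}+C\tau\phi'(r)r$. Together with \eqref{tau}, this is \eqref{star}.

\medskip\noindent{\bf Step 3 -} We first derive a H\"older bound. For $L$ large, take
\[
g(t):=L\min\big\{8\sqrt t,\ \sqrt t+7\sqrt{t_0}\big\},\qquad \sqrt{t_0}:=2L/|\xi|,
\]
with $t_0=\infty$ if $\xi=0$. The corner at $t_0$ makes the slope skip the values near $|\xi|$.

Suppose that $\sup F>0$. Then $r\le4/L^2$. Replace $g$ by its first branch if $r\le t_0$, and by its second branch if $r>t_0$. This does not increase $F$ and leaves $F(\bar x,\bar y)$ unchanged, so $(\bar x,\bar y)$ is still a maximum point. In the first case $\phi'(r)\ge4L/\sqrt r\ge2|\xi|$. In the second case $\xi\neq0$ and $\phi'(r)\le M+|\xi|/4\le|\xi|/2$. In both cases $\phi'(r)\ge L/2$, so \eqref{slopes} holds, and $\Gamma\ge cL\sqrt r$. Then \eqref{star} gives $cL\sqrt r\le Cr$, which is false for a large universal $L$.

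Hence $F\le0$. Since $x_0\in B_{3/4}$ is arbitrary,
\begin{equation}\label{holder}
|v(x)-v(y)|\le M|x-y|+C|x-y|^{1/2}\quad\text{if }x\in B_{3/4},\ |x-y|<\tfrac1{64}.
\end{equation}

\medskip\noindent{\bf Step 4 -} Now let $x_0\in B_{1/2}$ and $\kappa:=\min\{2s-1,1/4\}$. With a new large number $L$, take
\[
g(t):=L'\int_0^t\frac{d\rho}{1+\rho^\kappa},\qquad
L':=\begin{cases}L&\text{if }|\xi|\ge4L,\\ 16L&\text{if }|\xi|<4L.\end{cases}
\]
Suppose that $\sup F>0$. Then $r\le4/L<1/64$ and $L'/2\le g'(r)\le L'$. It follows that $\phi'(r)\le|\xi|/2$ in the first case and $\phi'(r)\ge2|\xi|$ in the second, so \eqref{slopes} holds. Moreover $\Gamma\ge cLr^{1+\kappa}$.

From $F(\bar x,\bar y)>0$ and \eqref{holder} we get $\psi(\bar x)+\psi(\bar y)\le C\sqrt r$. Thus \eqref{star} becomes
\[
cLr^{1+\kappa}\le Cr^{2s}+Cr^{5/4}\le Cr^{1+\kappa},
\]
which is again false for a large universal $L$. Therefore $F\le0$, and $v$ has Lipschitz constant at most $M+16L$ in $B_{1/64}(x_0)$. As $B_{1/2}$ is convex, the proposition follows.
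\end{proof}

\section{Tangential profiles}\label{sec:tan}

In this section we classify Lipschitz blow-up limits and deduce a decay property for the oscillation of the gradient. From now on, $v_j\to v$ means that $v_j$ converges to $v$ locally uniformly in $\R^d$ and that $\|v_j-v\|_*\to0$. The second condition follows from the first if $|v_j(x)|\le C(1+|x|)^{1+\beta}$ with $\beta<2s-1$.

\begin{definition}
A function $v$ is a profile if there are $\eps_j\to0$, $R_j\to\infty$, $u_j\in\Sol(\eps_j,R_j)$ and $\xi_j\in\R^d$ such that $v_j:=u_j-\xi_j\cdot x\to v$. The profile is centered if one can take $\xi_j\equiv0$ or $|\xi_j|\to\infty$.
\end{definition}

The sum of a profile and an affine function is a profile. By passing to a subsequence of $(\xi_j)$, we see that every profile differs from a centered one by a linear function. Centered profiles are preserved by adding constants, multiplying by positive constants and dilating. By a diagonal argument they are also preserved by limits.

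If a profile $v$ satisfies \eqref{coarse}, and either $M=0$ or $v$ is centered, then
\begin{equation}\label{liplim}
\Lip(v,B_{1/2})\le M+C\|T\|_* .
\end{equation}
To see this, apply Proposition \ref{prop:lip} to $v_j$ with $T+|v_j-v|$ in place of $T$, and let $j\to\infty$.

\begin{proposition}[Liouville theorem]\label{prop:liou}
Every globally Lipschitz profile is affine.
\end{proposition}

The search for a segment of maximal slope in a rescaled limit is borrowed from the theory of the infinity Laplacian \cite{CEG}.

\begin{proof}
We may assume that $v$ is centered, that $v(0)=0$, and that $\Lip(v,\R^d)=1$. Choose $\rho_k\to\infty$ such that $v^k(x):=v(\rho_kx)/\rho_k\to w(x)$. Then $w$ is a $1$-Lipschitz centered profile.

\medskip\noindent{\bf Step 1 -} We claim that $w(\bar x)-w(\bar y)=|\bar x-\bar y|$ for some $\bar x\ne\bar y$. Let
\[
T_0(x):=\eta+2|x|\mathbf 1_{\{|x|>1/\eta\}} .
\]
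Since $2s>1$, we can fix $\eta\in(0,1)$ such that $C\|T_0\|_*\le1/2$, where $C$ is the constant in \eqref{liplim}.

Suppose the claim is false. By compactness there is $c_0\in(0,1)$ such that, for all large $k$,
\[
|v^k(x)-v^k(y)|\le(1-c_0)|x-y|\quad\text{if }|x|,|y|\le1/\eta\text{ and }|x-y|\ge\eta .
\]
All other pairs of points satisfy $|x-y|\le T_0(x)+T_0(y)$. Hence $v^k$ satisfies \eqref{coarse} with $M=1-c_0$ and $T=c_0T_0$. By \eqref{liplim}, $\Lip(v,B_{\rho_k/2})\le1-c_0/2$ for all large $k$. This contradicts $\Lip(v,\R^d)=1$.

\medskip\noindent{\bf Step 2 -} Fix $h:=\bar x-\bar y$ and put
\[
G(y):=|h|-w(y+h)+w(y)\ge0,\qquad Z:=\{G=0\}.
\]
The set $Z$ is closed and nonempty. Let now $\bar y$ be any point of $Z$, let $\bar x:=\bar y+h$, and let $r>0$. We show that there is a ball $B\subset B_{2r}$ of radius $2\lambda r$ such that
\begin{equation}\label{balls}
\bar y+z\in Z\quad\text{and}\quad\bar y-z\in Z\qquad\text{for all }z\in B .
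\end{equation}

Let $w_j=u_j-\xi_j\cdot x\to w$ be as in the definition of a centered profile. Let $(x_j,y_j)$ maximize
\[
w_j(x)-w_j(y)-|x-y|-|x-\bar x|^2-|y-\bar y|^2
\]
over $|x-\bar x|\le|h|/4$, $|y-\bar y|\le|h|/4$. Then $(x_j,y_j)\to(\bar x,\bar y)$. The corresponding vectors $q_j,q_j'$ of Lemma \ref{lem:two} both equal $\xi_j+h/|h|+o(1)$. Since the profile is centered, their lengths are eventually at least $1/2$.

Fix $\varrho<\min\{r,|h|/8\}$. The lemma provides $(K_j,K_j')\in\mathcal P(\tau_j)$, with $\tau_j\to0$, such that
\[
\int_{|z|>\varrho}\big(\delta w_j(y_j,z)K_j'-\delta w_j(x_j,z)K_j\big)\,dz\le o(1)+C_h\varrho^{2-2s}.
\]
Here $C_h$ does not depend on $j$ or $\varrho$. By (K1), we may replace $w_j,x_j,y_j$ by $w,\bar x,\bar y$ at the cost of $o(1)$. By \eqref{dyadic} and $|\delta w|\le2|z|$, we may then replace $K_j'$ by $K_j$ at the same cost. Since $G(\bar y)=0$, the result is
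\[
\int_{|z|>\varrho}\big(G(\bar y+z)+G(\bar y-z)\big)K_j\,dz\le o(1)+C_h\varrho^{2-2s}.
\]
Use (K2), let $j\to\infty$, and then let $\varrho\to0$. We find that the infimum of $\int_B\big(G(\bar y+z)+G(\bar y-z)\big)dz$ over the balls $B\subset B_{2r}$ of radius $2\lambda r$ is zero. The infimum is attained, and \eqref{balls} follows.

\medskip\noindent{\bf Step 3 -} Suppose that $Z\ne\R^d$. Then some open ball $B_\rho(\bar y+\rho e)$, with $\bar y\in Z$ and $|e|=1$, is disjoint from $Z$. By \eqref{balls}, for every $r>0$ there is $z$ with $\bar y+z\in Z$, $|z|\le2r$ and $z\cdot e\ge\lambda r$. For $r<\lambda\rho/2$ the point $\bar y+z$ lies in that ball, which is absurd.

So $w(y+h)-w(y)=|h|$ for all $y$. Since $w$ is $1$-Lipschitz, $Dw\equiv h/|h|$. In particular $v^k-w$ is a profile. Estimate \eqref{liplim}, with $M=0$ and $T=|v^k-w|$, gives
\[
\big\|Dv-h/|h|\big\|_{L^\infty(B_{\rho_k/2})}\le C\|v^k-w\|_*\longrightarrow0 .
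\]
Hence $v$ is affine.
\end{proof}

For a locally Lipschitz function $u$, we write $\osc_EDu$ for the essential supremum of $|Du(x)-Du(y)|$ over $x,y\in E$.

\begin{definition}\label{def:decay}
A number $\beta\in(0,2s-1)$ is a decay exponent for $\Sol$ if there is $\eps\in(0,1)$ with the following property. If $u\in\Sol(\eps,1/\eps)$ is locally Lipschitz in $\R^d$ and
\begin{equation}\label{growth}
\osc_{B_\rho}Du\le(2\rho)^\beta\quad\text{for all }\rho\ge1,
\end{equation}
then $\osc_{B_{1/2}}Du\le1/2$. Decay exponents for $\Sol_\Delta$ are defined in the same way.
\end{definition}

\begin{proposition}\label{prop:decay}
There is a universal decay exponent $\beta_*$ for $\Sol$.
\end{proposition}

\begin{proof}
Otherwise there are $\beta_j\to0$, $\eps_j\to0$ and $u_j\in\Sol(\eps_j,1/\eps_j)$ that satisfy \eqref{growth} with exponent $\beta_j$, while $\osc_{B_{1/2}}Du_j>1/2$. We may assume $u_j(0)=0$. Let $\xi_j$ be the average of $Du_j$ over $B_1$, and put $v_j:=u_j-\xi_j\cdot x$. Then $|Dv_j|\le(2\rho)^{\beta_j}$ in $B_\rho$ for $\rho\ge1$.

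Along a subsequence $v_j\to v$, where $v$ is a $1$-Lipschitz profile. By Proposition \ref{prop:liou}, $v$ is linear. We can therefore apply Proposition \ref{prop:lip} to $v_j-v$, with $M=0$, and obtain
\[
\osc_{B_{1/2}}Du_j\le2\Lip(v_j-v,B_{1/2})\le C\big(\|v_j-v\|_*+\eps_j\big)\longrightarrow0 .
\]
This is a contradiction.
\end{proof}

\section{Shoring up the rescaled laws}\label{sec:shore}

We now iterate the decay property. The amplitudes are selected by a version of the algorithm in \cite{APPT}.

\begin{proposition}[Oscillation of the gradient at small scales]\label{prop:iter}
Let $\beta$ be a decay exponent for $\Sol$, with $\eps$ as in Definition \ref{def:decay}. Suppose A\ref{A1}--A\ref{A2} hold, $\|u\|_*\le1$, and
\begin{equation}\label{ineq}
-1\le\sigma(|Du|)\,\I_{Du/|Du|}u\le1\quad\text{in }B_1
\end{equation}
in the sense of Definition \ref{def:visc}. Then $u\in C^1(B_{1/4})$, and
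\[
|Du(x)|\le C,\qquad|Du(x)-Du(y)|\le C\omega_\beta(|x-y|)\qquad\text{for }x,y\in B_{1/4},
\]
where $C$ depends only on $\eps$ and on universal constants. If the operator is $\Delta^s$, it is enough that $\beta$ be a decay exponent for $\Sol_\Delta$.
\end{proposition}

\begin{proof}
\noindent{\bf Step 1 -} By A\ref{A2} we have $u\in\Sol(1,1)$. Proposition \ref{prop:lip} gives $\Lip(u,B_{1/2})\le C$. Let $\zeta\in C_c^\infty(B_{1/2})$ be equal to $1$ in $B_{3/8}$, and put $\tilde u:=\zeta u$. By (K1), the cutoff changes the value of the operator in $B_{5/16}$ by a bounded amount. So there is a universal $C_1$ such that $\osc_{\R^d}D\tilde u\le C_1$ and, in the viscosity sense,
\[
|\I_{D\tilde u/|D\tilde u|}\tilde u|\le C_1+\frac1{\sigma(|D\tilde u|)}\quad\text{in }B_{5/16}.
\]

Fix $x_0\in B_{1/4}$ and let $r_k:=2^{-k}\eps/16$. For amplitudes $m_k>0$, define
\[
u_k(x):=\frac{\tilde u(x_0+r_kx)}{m_kr_k},\qquad\sigma_k(t):=\frac{m_k}{r_k^{2s-1}}\,\sigma(m_kt).
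\]
Let $\I^k$ be the operator with the correspondingly dilated kernels. It satisfies A\ref{A1}, and it equals $\Delta^s$ if $\I$ does. We have
\begin{equation}\label{rescaled}
|\I^k_{Du_k/|Du_k|}u_k|\le\frac{C_1r_k^{2s-1}}{m_k}+\frac1{\sigma_k(|Du_k|)}\quad\text{in }B_{1/\eps}.
\end{equation}

\medskip\noindent{\bf Step 2 -} We let the amplitudes decay geometrically, except that we raise them whenever $\sigma_k$ might otherwise collapse. Precisely, set
\[
\mu_0:=\omega(1)=1,\qquad\mu_{k+1}:=\max\big\{2^{-\beta}\mu_k,\ \omega(2^{-k-1})\big\},\qquad m_k:=\frac{2C_1+3}{\eps}\,\mu_k .
\]
Then $\mu_k\le\omega_\beta(2^{-k})$, and $m_i\le2^{(k-i)\beta}m_k$ for $i\le k$.

Since $\eps m_k/2>\omega(r_k)$, the definition of $\omega$ and the monotonicity of $\sigma$ give $\frac12\eps m_k\,\sigma(\eps m_k)\ge r_k^{2s-1}$. In other words,
\[
\sigma_k(\eps)\ge2/\eps\quad\text{for every }k .
\]
Moreover $r_k^{2s-1}\le2^{-k\beta}\le\mu_k$, so the first term on the right of \eqref{rescaled} is at most $\eps/2$. Hence $u_k\in\Sol(\eps,1/\eps)$ for every $k$. If the operator is $\Delta^s$, then $u_k\in\Sol_\Delta(\eps,1/\eps)$.

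\medskip\noindent{\bf Step 3 -} We prove by induction that
\begin{equation}\label{induction}
\osc_{B_{r_k}(x_0)}D\tilde u\le m_k .
\end{equation}
This holds for $k=0$ because $m_0\ge C_1$. Assume it holds up to $k$, and let $\rho\ge1$. If $\rho r_k\le r_0$, choose $i\le k$ with $r_i/2<\rho r_k\le r_i$. Otherwise take $i=0$ and use $\osc_{\R^d}D\tilde u\le m_0$. In both cases
\[
\osc_{B_\rho}Du_k\le\frac{m_i}{m_k}\le\Big(\frac{r_i}{r_k}\Big)^\beta\le(2\rho)^\beta .
\]
Definition \ref{def:decay} gives $\osc_{B_{1/2}}Du_k\le1/2$. Since $m_k/2\le m_{k+1}$, this proves \eqref{induction} for $k+1$.

As $x_0$ is arbitrary and $m_k\to0$, the gradient has a continuous representative in $B_{1/4}$. The function $r^{-\beta}\omega_\beta(r)$ is nonincreasing and at least $1$. Hence $m_k\le C\omega_\beta(r)$ if $r_{k+1}\le r<r_k$, and $C_1\le C\omega_\beta(r)$ if $r\ge r_0$. The estimate follows.
\end{proof}

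\begin{proof}[Proof of Theorem \ref{thm1}]
Let $N:=1+\|u\|_*+\|f\|_\infty$. Since $\sigma(Nt)\ge\sigma(t)$, the function $u/N$ satisfies \eqref{ineq}. Propositions \ref{prop:decay} and \ref{prop:iter} give \eqref{est1}. Applying this to the functions $u(x_0+rx)/r$, which solve equations of the same type, we see that $u\in C^1(B_1)$.

If $\sigma(t)=t^\gamma$, we divide instead by $\|u\|_*+\|f\|_\infty^{1/(1+\gamma)}$. In this case $\omega(r)=r^{(2s-1)/(1+\gamma)}$ and $\omega_{\beta_*}(r)=r^\alpha$, which gives \eqref{est2}.
\end{proof}

\section{A two-phase Liouville theorem}\label{sec:two}

To reach the optimal exponent we must allow blow-up limits whose gradients grow like $|x|^\beta$, for any $\beta<2s-1$. The next result will be applied to their directional derivatives. For the Laplacian, statements of this kind follow from the Alt--Caffarelli--Friedman formula \cite{ACF}. Fractional versions of that formula, with an exponent defined by a partition problem, are in \cite{TVZ}. We need an explicit exponent, and we obtain it from a two-point maximum principle for the extension of Caffarelli and Silvestre \cite{CS1}.

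\begin{proposition}\label{prop:sign}
Let $w\in C(\R^d)$ satisfy $|w(x)|\le C(1+|x|)^\beta$ with $0<\beta<2s-1$. Suppose that $w$ is smooth and $\Delta^sw=0$ in the open set $\{w\ne0\}$. Then $w$ does not change sign.
\end{proposition}

\begin{proof}
Put $\theta:=2s-1\in(0,1)$. We write $X=(x,t)\in\R^{d+1}$, and we denote by $J$ the reflection $(x,t)\mapsto(x,-t)$. Constants in this proof may depend on $w$.

\medskip\noindent{\bf Step 1 -} For $t\ne0$, let $W(\cdot,t)$ be the convolution of $w$ with the probability density $c\,|t|^{2s}(|x|^2+t^2)^{-(d+2s)/2}$, and let $W(\cdot,0):=w$. Then $W$ is continuous, even in $t$, and $|W(X)|\le C(1+|X|)^\beta$. By \cite{CS1},
\[
\mathcal AW:=\Delta W-\frac\theta t\,W_t=0\quad\text{for }t\ne0 .
\]
Near a point where $w$ is smooth, all $x$-derivatives of $W$ are continuous up to $t=0$, and $t^{-\theta}W_t$ tends to a multiple of $\Delta^sw$ as $t\downarrow0$. Near a point where $w\neq0$ this limit vanishes. Integrating $(t^{-\theta}W_t)_t=-t^{-\theta}\Delta_xW$ there gives
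\[
W_t(x,t)=-t\int_0^1\rho^{-\theta}\Delta_xW(x,\rho t)\,d\rho .
\]
So $W_t/t$ and $D_xW_t$ extend continuously across $t=0$, and by the equation so does $W_{tt}$. Thus $W$ is $C^2$ in $\{W\ne0\}$. It satisfies $\mathcal AW=0$ in all of this set, provided that on $\{t=0\}$ we read
\[
\mathcal A=\Delta_x+(1-\theta)\partial_{tt} .
\]

\medskip\noindent{\bf Step 2 -} For $X'=(x',t')$ and $X\notin\{X',JX'\}$, define
\[
\Psi(X,X'):=\theta\log|X-X'|+\theta\log|X-JX'| .
\]
This function is symmetric in $X,X'$, and it is even in $t$ and in $t'$. Let $P:=|X-X'|^{-2}$, $Q:=|X-JX'|^{-2}$ and $S:=|x-x'|^2+t^2-t'^2$. Direct differentiation gives
\[
\Delta_X\Psi=\theta(d-1)(P+Q),\quad|D_X\Psi|^2=\theta^2(P+Q+2SPQ),\quad\Psi_t=2\theta tSPQ .
\]
The terms that contain $S$ cancel in the combination
\begin{equation}\label{id1}
\mathcal A_X\Psi+|D_X\Psi|^2=\theta(d-1+\theta)(P+Q).
\end{equation}
The same identity holds in the variable $X'$.

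Let $O$ and $\tilde O$ be the reflections of $\R^{d+1}$ with normals $X-X'$ and $X-JX'$. The matrix of mixed second derivatives is $\Psi_{XX'}=-\theta(PO+Q\tilde OJ)$. The normals of $\tilde O$, $J$ and $O$ lie in a common two-dimensional plane. Hence $\tilde OJO$ is a reflection, and its trace is $d-1$. Therefore
\begin{equation}\label{id2}
\tr(\Psi_{XX'}O)=-\theta\big((d+1)P+(d-1)Q\big).
\end{equation}

\medskip\noindent{\bf Step 3 -} Suppose that $w$ changes sign. Fix $\eta>0$ such that $w>\eta$ somewhere and $w<-\eta$ somewhere. For $R\ge1$, let $\zeta(X):=(1-|X|^2/R^2)_+^2$ and
\[
N_R:=\sup_{X,X'}\ \zeta(X)\zeta(X')\,\big(W(X)-\eta\big)\big(-W(X')-\eta\big)\,e^{-\Psi(X,X')},
\]
where $X$ ranges over $\{W\ge\eta\}$ and $X'$ over $\{W\le-\eta\}$. The number $N_R$ is nondecreasing in $R$ and positive for large $R$. The two sets are closed, disjoint and invariant under $J$, so the supremum is attained. By evenness we may take a maximum point $(X,X')$ with $t,t'\ge0$. Then $Q\le P$.

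Put $\chi:=-\log\zeta$, $\ell_+:=\log(W-\eta)$ and $\ell_-:=\log(-W-\eta)$. Then
\[
H:=\Psi(X,X')+\chi(X)+\chi(X')-\ell_+(X)-\ell_-(X')
\]
is $C^2$ near the chosen point and has a local minimum there.

Let $\Pi$ be the identity if $t>0$, and the orthogonal projection onto $\{t=0\}$ if $t=0$. Define $\Pi'$ in the same way from $t'$. We have $\mathcal A_XH\ge\tr(\Pi H_{XX})$. For $t>0$ this holds because $H_t=0$, and for $t=0$ because $(1-\theta)H_{tt}\ge0$. The same is true in the variable $X'$. Also $\Pi\Psi_{XX'}\Pi'=\Psi_{XX'}$, by the evenness of $\Psi$.

Evaluate the nonnegative form $D^2H$ on the vectors $(\Pi e_i,\Pi'Oe_i)$, $i=1,\dots,d+1$, and add. By \eqref{id2},
\begin{equation}\label{low}
\mathcal A_XH+\mathcal A_{X'}H\ge-2\tr(\Psi_{XX'}O)=2\theta\big((d+1)P+(d-1)Q\big).
\end{equation}

\medskip\noindent{\bf Step 4 -} Step 1 gives $\mathcal A\ell_\pm=-|D\ell_\pm|^2$. At the minimum point, $D\ell_+(X)=D_X\Psi+D\chi(X)$, and similarly for $\ell_-$. Let $m:=\min\{\zeta(X),\zeta(X')\}$. At both points,
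\[
|D\chi|^2+|\mathcal A\chi|\le\frac C{R^2m}.
\]
Since $|D_X\Psi|+|D_{X'}\Psi|\le C\sqrt P$, identity \eqref{id1} yields
\[
\mathcal A_XH+\mathcal A_{X'}H\le2\theta(d-1+\theta)(P+Q)+\frac{C\sqrt P}{R\sqrt m}+\frac C{R^2m}.
\]
Comparing with \eqref{low} and using $Q\le P$, we find
\[
4\theta(1-\theta)P\le\frac{C\sqrt P}{R\sqrt m}+\frac C{R^2m}.
\]
Hence $m\le C|X-X'|^2/R^2$. Since $e^{-\Psi}\le|X-X'|^{-2\theta}$ and $|X-X'|\le2R$,
\[
N_R\le CmR^{2\beta}|X-X'|^{-2\theta}\le CR^{2\beta-2}|X-X'|^{2-2\theta}\le CR^{2(\beta-\theta)} .
\]
The right side tends to zero as $R\to\infty$, which is a contradiction.
\end{proof}

\section{The optimal exponent}\label{sec:opt}

\begin{proposition}\label{prop:liou2}
Let $u$ be locally Lipschitz in $\R^d$, with $|Du(x)|\le C(1+|x|)^\beta$ and $0<\beta<2s-1$. Suppose that $\Delta^su=0$ in $\R^d$ in the sense of Definition \ref{def:visc}, that is, for test functions with nonzero gradient. Then $u$ is affine.
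\end{proposition}

\begin{proof}
Theorem \ref{thm1}, with $\sigma\equiv1$ and $f=0$, shows that $u\in C^1(\R^d)$. In the open set $\Omega:=\{Du\ne0\}$ every touching test function has nonzero gradient. So $u$ is an ordinary viscosity solution of $\Delta^su=0$ in $\Omega$, and hence a smooth one; see for instance \cite{FR}. The growth bound lets us differentiate the equation, so $\Delta^s\partial_eu=0$ in $\Omega$ for every $e$.

If $\Omega=\R^d$, subtracting $Du(0)\cdot x$ preserves the hypotheses. If not, we translate. In either case we may assume $Du(0)=0$.

By Proposition \ref{prop:sign}, no directional derivative of $u$ changes sign. If $Du$ took two linearly independent values, some directional derivative would. So $u$ depends on one variable only. After a rotation and a change of sign, $Du(x)=w(x_1)e_1$ with $w\ge0$ and $w(0)=0$. In $\{w>0\}$ the function $w$ solves the one-dimensional equation $\Delta^sw=0$.

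The fundamental solution $|x_1|^{2s-1}$ solves the same equation for $x_1\ne0$. Suppose $w\not\equiv0$. Since $\beta<2s-1$, for small $\eta>0$ the function $w-\eta|x_1|^{2s-1}$ attains a positive global maximum. At the maximum point $w>0$ and $x_1\ne0$, so $\Delta^s$ of this function vanishes there. The function is therefore a positive constant, which is impossible because it vanishes at the origin. Hence $Du\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\noindent{\bf Step 1 -} We show that every $\beta\in(0,2s-1)$ is a decay exponent for $\Sol_\Delta$. Argue as in Proposition \ref{prop:decay}, with $\beta_j\equiv\beta$ and $u_j\in\Sol_\Delta(\eps_j,1/\eps_j)$. Along a subsequence $v_j=u_j-\xi_j\cdot x\to v$, where $|Dv(x)|\le C(1+|x|)^\beta$. We may assume that either $\xi_j\to\xi$ or $|\xi_j|\to\infty$.

Viscosity inequalities for $\Delta^s$ are stable under this convergence \cite{CS2,FR}. In the first case, a test function for $v+\xi\cdot x$ with nonzero gradient produces test functions for $u_j$ whose gradients are eventually longer than $\eps_j$. In the second case, every test function for $v$ does so. Thus Proposition \ref{prop:liou2} applies to $v+\xi\cdot x$ or to $v$, and $v$ is linear. As before, Proposition \ref{prop:lip} gives $\osc_{B_{1/2}}Du_j\to0$, a contradiction.

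\medskip\noindent{\bf Step 2 -} Since $\gamma>0$, we may take $\beta=\alpha=(2s-1)/(1+\gamma)$. Then $\omega_\beta(r)=r^\alpha$. Divide $u$ by $\|u\|_*+\|f\|_\infty^{1/(1+\gamma)}$ and apply Proposition \ref{prop:iter}. This gives \eqref{est2}.

\medskip\noindent{\bf Step 3 -} Let $u(x):=|x_1|^{1+\alpha}$. Since $1+\alpha<2s$, we have $\|u\|_*<\infty$. By homogeneity and convexity, $\Delta^su=c|x_1|^{1+\alpha-2s}$ for $x_1\ne0$, with $c>0$. As $\alpha\gamma+1+\alpha-2s=0$,
\[
|Du|^\gamma\Delta^su=c(1+\alpha)^\gamma\quad\text{for }x_1\ne0 .
\]
On $\{x_1=0\}$ no test function touches $u$ from above, and those that touch from below have zero gradient. Since the right side is positive, $u$ is a viscosity solution even if test functions with zero gradient are admitted. It is not $C^{1,\alpha'}$ near the origin for any $\alpha'>\alpha$.
\end{proof}

\section{Final remarks}

The proofs use the equation only through the inequalities \eqref{ineq}. The law may therefore depend on $x$ and need not be monotone, as long as it is bounded below by a multiple of a law satisfying A\ref{A2}. For example, $|Du|^{p(x)}+a(x)|Du|^{q(x)}$, with $0\le p\le\gamma$ and $a\ge0$, is bounded below by $\min\{|Du|^\gamma,1\}$. Solutions for this law are $C^{1,\alpha}$ with the exponents of Theorems \ref{thm1} and \ref{thm2}, and no continuity of $p$, $q$ or $a$ is needed. For the fractional Laplacian and a general law, Step 1 of the last proof shows that \eqref{est1} holds with any $\beta\in(0,2s-1)$ in place of $\beta_*$, with a constant that also depends on $\beta$.

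The restriction $2s>1$ cannot be dropped. For $2s\le1$, a bounded source does not give a continuous gradient even for the linear equation $\Delta^su=f$.

Two points are left open. First, $\beta_*$ comes from a compactness argument, and we have not tracked the constants as $s\to1$. Second, we do not know whether the exponent $(2s-1)/(1+\gamma)$ holds for all concave operators when $\gamma$ is small. Our proof of Proposition \ref{prop:sign} relies on the extension problem, which is not available for general kernels.

\begin{thebibliography}{99}

\bibitem{ACF} H.~W. Alt, L.~Caffarelli and A.~Friedman, \emph{Variational problems with two phases and their free boundaries}, Trans. Amer. Math. Soc. 282 (1984).

\bibitem{APPT} P.~Andrade, D.~Pellegrino, E.~Pimentel and E.~Teixeira, \emph{$C^1$-regularity for degenerate diffusion equations}, Adv. Math. 409 (2022).

\bibitem{APS} P.~Andrade, D.~dos Prazeres and M.~Santos, \emph{Regularity estimates for fully nonlinear integro-differential equations with nonhomogeneous degeneracy}, Nonlinearity 37 (2024).

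\bibitem{APT} D.~Ara\'ujo, D.~dos Prazeres and E.~Topp, \emph{On fractional quasilinear equations with elliptic degeneracy}, arXiv preprint (2023).

\bibitem{ART} D.~Ara\'ujo, G.~Ricarte and E.~Teixeira, \emph{Geometric gradient estimates for solutions to degenerate elliptic equations}, Calc. Var. Partial Differential Equations 53 (2015).

\bibitem{BCCI} G.~Barles, E.~Chasseigne, A.~Ciomaga and C.~Imbert, \emph{Lipschitz regularity of solutions for mixed integro-differential equations}, J. Differential Equations 252 (2012).

\bibitem{BCF} C.~Bjorland, L.~Caffarelli and A.~Figalli, \emph{Non-local gradient dependent operators}, Adv. Math. 230 (2012).

\bibitem{CSS} L.~Caffarelli, S.~Salsa and L.~Silvestre, \emph{Regularity estimates for the solution and the free boundary of the obstacle problem for the fractional Laplacian}, Invent. Math. 171 (2008).

\bibitem{CS1} L.~Caffarelli and L.~Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007).

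\bibitem{CS2} L.~Caffarelli and L.~Silvestre, \emph{Regularity theory for fully nonlinear integro-differential equations}, Comm. Pure Appl. Math. 62 (2009).

\bibitem{CEG} M.~Crandall, L.~C. Evans and R.~Gariepy, \emph{Optimal Lipschitz extensions and the infinity Laplacian}, Calc. Var. Partial Differential Equations 13 (2001).

\bibitem{FRZ} Y.~Fang, V.~R\u adulescu and C.~Zhang, \emph{Regularity for a class of degenerate fully nonlinear nonlocal elliptic equations}, arXiv preprint (2024).

\bibitem{FR} X.~Fern\'andez-Real and X.~Ros-Oton, \emph{Integro-differential elliptic equations}, Progress in Mathematics 350, Birkh\"auser, 2024.

\bibitem{GJS} D.~Giovagnoli, D.~Jesus and L.~Silvestre, \emph{$C^{1+\alpha}$ regularity for fractional $p$-harmonic functions}, arXiv preprint (2025).

\bibitem{HMZ} W.~Huo, L.~Ma and Z.~Zhang, \emph{Borderline gradient continuity for degenerate/singular fully nonlinear elliptic equations with Hamiltonian terms}, arXiv:2606.15556.

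\bibitem{IS} C.~Imbert and L.~Silvestre, \emph{$C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear elliptic equations}, Adv. Math. 233 (2013).

\bibitem{IL} H.~Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990).

\bibitem{KL} H.~Kim and S.-C. Lee, \emph{A priori estimates for solutions of degenerate fully nonlinear elliptic equations with $L^p$ data}, arXiv:2605.20650.

\bibitem{LW} D.~Luo and J.~Wang, \emph{Refined basic couplings and Wasserstein-type distances for SDEs with L\'evy noises}, Stochastic Process. Appl. 129 (2019).

\bibitem{PT} D.~dos Prazeres and E.~Topp, \emph{Interior regularity results for fractional elliptic equations that degenerate with the gradient}, J. Differential Equations 300 (2021).

\bibitem{Se} J.~Serra, \emph{Regularity for fully nonlinear nonlocal parabolic equations with rough kernels}, Calc. Var. Partial Differential Equations 54 (2015).

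\bibitem{TVZ} S.~Terracini, G.~Verzini and A.~Zilio, \emph{Uniform H\"older regularity with small exponent in competition-fractional diffusion systems}, Discrete Contin. Dyn. Syst. 34 (2014).

\end{thebibliography}

\end{document}
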